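\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}[Lem]{Proposition}
\newtheorem{Thm}[Lem]{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}
\newtheorem{Exa}[Lem]{Example}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator{\gon}{gon}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Pencils of small degree on graphs and their subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We show that Baker's subdivision conjecture holds for pencils of degree
$d$ if and only if $d\leq 3$. In degree $4$ the only obstruction has
order $2$. In general, a graph whose metric graph has gonality $d\geq 3$
has gonality at most $2d-3$.
\end{abstract}

\section{Introduction}

The Riemann--Roch theory of graphs began in 2007 with the work of Baker
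and Norine \cite{BN}. Its relation to curves was worked out by Baker
\cite{B}. A line bundle on the generic fiber of a regular smoothing of a
nodal curve has many extensions to the total space. Any two differ by a
twist along components of the special fiber, and their multidegrees form
a divisor class on the dual graph $G$. The rank of this class is at
least that of the line bundle. In particular, the gonality of the
generic fiber over its field of definition is at least $\gon(G)$, the
least degree of a divisor of positive rank on $G$.

A linear series on the geometric generic fiber may be defined only after
a ramified base change. A base change of order $k$ replaces $G$ by the
graph $G_k$ in which every edge is divided into $k$ parts. All the $G_k$
are models of the same metric graph $\Gamma$, so the invariant that
bounds the geometric gonality is $\gon(\Gamma)$. We have
$$
\gon(\Gamma)\leq\gon(G_k)\leq\gon(G),
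$$
and Baker conjectured that these numbers are equal, as are their
analogues in every rank; see \cite{B}, Conj.~3.14. This is known as the
subdivision conjecture. It would have transferred Brill--Noether
existence from metric graphs to finite graphs.

The conjecture was disproved by van Dobben de Bruyn, Smit and van der
Wegen \cite{DSW}, whose ``tricycle'' graphs have $\gon(\Gamma)=5$ and
$\gon(G)=6$. They also showed that the ratio of the two gonalities is at
most $2$. The idea is to replace each point in the interior of an edge
by both ends of the edge, which gives $\gon(G)\leq 2\gon(\Gamma)-1$.

At the other extreme, gonality $1$ characterizes trees, and gonality $2$
is governed by an involution; see \cite{Ch}. Degrees $3$ and $4$ lie
between these cases and the tricycle. Trigonal finite graphs were
studied in \cite{A}, and trigonal metric graphs in \cite{MZ1} and
\cite{MZ2}, by means of harmonic maps to trees. That approach requires
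hypotheses on the graph, since a divisor of degree $3$ and positive rank
need not come from such a map.

In this article we determine the degrees in which the conjecture holds
in rank $1$, with no hypothesis on the graph. Call a divisor of positive
rank a \emph{pencil}. Theorem~\ref{main} says that a pencil of degree
$d\leq 3$ on $\Gamma$ always yields one of the same degree on $G$, and
that this fails for every $d\geq 4$. It also describes what happens in
degree $4$: If $\gon(\Gamma)=4$, then the sequence
$\gon(G_1),\gon(G_2),\dots$ is either
$$
4,4,4,4,\dots\qquad\text{or}\qquad 5,4,5,4,\dots,
$$
and both occur. Finally, it gives $\gon(G)\leq 2d-3$ whenever
$d=\gon(\Gamma)\geq 3$. This bound is attained for $d=3$ and $d=4$. We
do not claim that it is sharp for larger $d$. Nor do we decide Baker's
Brill--Noether conjecture for finite graphs, whose bound our examples
satisfy.

Our method is to round twists. A pencil on $\Gamma$ comes with a
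rational function for each vertex, which brings a point to that vertex.
Rounding the values of this function gives a twist on $G$, but it also
forces a rounding of the pencil, and different functions may force
different roundings. Now, a function matters only up to a constant. By
choosing the constant we can prescribe the rounding of any collection of
points whose distances to the vertices add up to less than $1$. One
point of a pencil can be placed at a vertex, so this takes care of three
points, unless the other two are midpoints of edges. If that always
happens, the pencil moves only along cuts with at most two edges, and it
can be rounded by means of an orientation.

In degree $4$ we show that, unless the above applies, the fractional
parts of the divisors involved live on a single contraction of $G$ of
genus $3$. This contraction is planar, and the problem becomes that of
rounding four real numbers, one for each face. It can be solved except
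when all four are congruent to $1/2$. To see that classes of order $2$
do give an obstruction, we construct a graph on which a pencil of degree
$4$ would produce integers $\tau_0,\tau_1,\tau_2$ with
$\tau_0+\tau_1=\tau_1+\tau_2=\tau_2+\tau_0=3$. Like the loop of loops in
\cite{LPP}, it has three small cycles placed around a large one, and like
the tricycle it has a central vertex.

The sections are arranged as follows. In Section~\ref{2} we review
divisors on graphs and define their fractional classes. In
Section~\ref{3} we round one function at a time. In Section~\ref{4} we
treat the pencils for which this is not enough. In Section~\ref{5} we
construct the graph of degree $4$ just mentioned. In Section~\ref{6} we
prove Theorem~\ref{main}, and in Section~\ref{7} we give examples of its
use.

\section{Divisors on graphs}\label{2}

\subsection{Graphs and their subdivisions}

A \emph{graph} is finite, connected and without loops, but may have
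multiple edges. Its \emph{genus} is its first Betti number. A
\emph{divisor} is an integral combination of vertices. The divisor of an
integer-valued function $F$ on the vertices is given by
$$
(\dv F)(u):=\sum_{e=uv}\big(F(v)-F(u)\big),
$$
where the sum runs over the edges at $u$. Two divisors are
\emph{equivalent} if their difference is of this form. A divisor $D$ has
\emph{rank at least $r$} if $D-A$ is equivalent to an effective divisor
for each effective $A$ of degree $r$. A \emph{pencil} is a divisor of
rank at least $1$, and the \emph{gonality} is the least degree of a
pencil.

The same definitions apply to a metric graph. There a divisor is a
finite combination of arbitrary points, and one uses \emph{rational
functions} $f$, that is, continuous piecewise linear functions with
integer slopes. The coefficient of $\dv f$ at a point is the sum of the
outgoing slopes of $f$.

{\bf From now on}, $G$ denotes a graph with vertex set $V$, and $\Gamma$
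is the metric graph obtained by giving each edge length $1$. We identify
the vertices of the subdivision $G_k$ with the points of $\Gamma$ whose
distance to $V$ lies in $\frac1k\Z$. A point of $\Gamma-V$ is called
\emph{interior}.

A rational function whose divisor is supported on the vertices of $G_k$
is linear on the edges of $G_k$. Hence two divisors on $G_k$ are
equivalent on $G_k$ if and only if they are so on $\Gamma$. We will use
two further facts:
\begin{itemize}
\item[(R1)] A divisor on $G_k$ has the same rank on $G_k$ and on
$\Gamma$; see \cite{HKN}, Thm.~1.3.
\item[(R2)] A divisor $D$ on $\Gamma$ is a pencil if $D-v$ is equivalent
to an effective divisor for each vertex $v$ of some loopless model of
$\Gamma$; see \cite{L}, Thm.~1.6.
\end{itemize}
It follows from (R1) that $\gon(\Gamma)\leq\gon(G_k)\leq\gon(G)$.

\subsection{Firings}

We think of an effective divisor $E$ on a graph as a collection of
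\emph{chips}. To \emph{fire} a set of vertices $U$ is to add $\dv 1_U$
to $E$. This moves one chip out of $U$ along each edge of the \emph{cut}
of $U$, the set of edges with exactly one end in $U$. The firing is
\emph{valid} if the result is effective, that is, if each $u\in U$ has a
chip for each edge of the cut at $u$.

We say that $E$ is \emph{$p$-reduced} if each nonempty set that can be
validly fired contains the vertex $p$. Each effective divisor is
equivalent to an effective $p$-reduced one; see \cite{BN}, Prop.~3.1.
The next lemma is standard; compare \cite{DG}, Lemma~2.3.

\begin{Lem}\label{fire}
Let $E$ and $E'$ be equivalent effective divisors on a graph. Then $E'$
is obtained from $E$ by a sequence of valid firings of nonempty proper
subsets, and the sequence can be chosen so that:
\begin{enumerate}
\item If $E$ is $p$-reduced, each set fired contains $p$. In particular,
$E(p)\geq E'(p)$.
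\item If $E'$ is $q$-reduced, no set fired contains $q$.
\end{enumerate}
\end{Lem}

\begin{proof}
Write $E'=E+\dv F$, and set $E^t:=E+\dv\max(F,t)$ for $t\in\Z$. Then
$E^t(u)\geq E'(u)$ if $F(u)\geq t$, and $E^t(u)\geq E(u)$ otherwise. So
$E^t$ is effective. Also, $E^{t-1}$ is obtained from $E^t$ by firing
$\{F\geq t\}$. Letting $t$ decrease from $\max F$ to $\min F+1$ gives the
sequence. If $E$ is $p$-reduced, the first set contains $p$, and hence
all of them do. Exchanging $E$ with $E'$, we see that $F$ attains its
minimum at $q$ if $E'$ is $q$-reduced.
\end{proof}

\subsection{Fractional classes}

Orient the edges of $G$. For each edge $e$, let $e^*$ be the $1$-cochain
with value $1$ on $e$ and $0$ elsewhere, and let $[e]$ be its class in
$H^1(G,\R)$. The classes of distinct edges are linearly independent if
and only if $G$ remains connected when these edges are removed.

\begin{Def}
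For an interior point $P$, let $e_P$ be the edge containing it and
$t_P\in(0,1)$ its distance along $e_P$ from the tail. For a divisor $D$
on $\Gamma$, set
$$
\xi_D:=\sum_{P\text{ interior}}D(P)\,t_P\,e_P^*.
$$
The \emph{fractional class} of $D$ is the homomorphism
$\alpha(D)\colon H_1(G,\Z)\to\R/\Z$ induced by $\xi_D$. If $D$ is
effective, let $\Pi(D)\subseteq H^1(G,\R)$ be the span of the classes
$[e_P]$, for $P$ an interior point of the support of $D$.
\end{Def}

If $f$ is a rational function with initial slope $s$ on an edge $e$ from
$u$ to $v$, then
\begin{equation}\label{edge}
f(v)-f(u)=s+\sum_{e_P=e}(\dv f)(P)\,(1-t_P).
\end{equation}
So $\xi_{\dv f}$ is a coboundary modulo $\Z$, and $\alpha(D)$ depends
only on the class of $D$. Statement 1 below is one half of the tropical
Abel Theorem; see \cite{MiZ}.

\begin{Lem}\label{slide}
The following statements hold:
\begin{enumerate}
\item For $i=1,\dots,n$, let $P_i$ and $P_i'$ be points of a closed edge
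$e_i$, and let $\delta_i$ be the signed displacement from $P_i$ to $P_i'$
along $e_i$. If $\sum\delta_i[e_i]=0$, then $\sum P_i$ and $\sum P_i'$
are equivalent.
\item Each effective divisor $E$ on $\Gamma$ is equivalent to an
effective divisor whose interior chips lie on distinct edges, with
linearly independent classes belonging to $\Pi(E)$.
\item An effective divisor $E$ on $\Gamma$ is equivalent to a divisor on
$G_k$ if and only if $k\alpha(E)=0$.
\end{enumerate}
\end{Lem}

\begin{proof}
For Statement 1, write $\sum\delta_ie_i^*$ as the coboundary of
$\varphi\colon V\to\R$. Extend $\varphi$ to $\Gamma$ by letting its
slope on an edge $e$ be the sum, over the $i$ with $e_i=e$, of the sign
of $\delta_i$ times the indicator function of the segment between $P_i$
and $P_i'$. We get a rational function with divisor $\sum(P_i-P_i')$.

For Statement 2, let $P_1,\dots,P_n$ be the interior chips of $E$, listed
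with multiplicity. If there is a nontrivial relation
$\sum c_i[e_{P_i}]=0$, move each $P_i$ with velocity $c_i$ until one of
them reaches a vertex. By Statement 1 the class of $E$ does not change.
The number of interior chips drops, and we repeat the process.

The ``only if'' part of Statement 3 is clear. For the converse, take $E$
as in Statement 2. For each interior chip $P$ there is a cycle through
$e_P$ avoiding the edges of the other interior chips. The value of
$\alpha(E)$ on it is $\pm t_P$. So $k\alpha(E)=0$ gives $kt_P\in\Z$.
\end{proof}

\section{Rounding: single twists}\label{3}

For $P\in\Gamma$, let $\|P\|\in[0,1/2]$ be the distance from $P$ to $V$.
Let $\partial P$ be the sum of the two ends of $e_P$ if $P$ is interior,
and set $\partial P:=P$ otherwise. Replacing $P$ by $\partial P$ is the
device of \cite{DSW} mentioned in the Introduction. To save chips we use
rounding at a variable threshold, a familiar technique in linear
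programming.

\begin{Prop}\label{round}
Let $E=P_1+\cdots+P_d$ be a divisor of rank at least $r$ on $\Gamma$.
Assume that $\|P_1\|+\cdots+\|P_j\|<1$, and let $Q_i$ be a vertex nearest
to $P_i$ for $i\leq j$. Then
$$
E':=Q_1+\cdots+Q_j+\partial P_{j+1}+\cdots+\partial P_d
$$
has rank at least $r$ on $G$. Its degree is at most $2d-j$.
\end{Prop}

\begin{proof}
Let $A$ be an effective divisor of degree $r$ on $G$. Choose a rational
function $f$ such that $E+\dv f\geq A$.

Let $e$ be an edge, $u$ one of its ends and $v$ the other. Let $s(e,u)$
be the outgoing slope of $f$ at $u$ along $e$. The indices $i$ for which
$P_i$ lies in the interior of $e$ are of two kinds. Those with $i>j$, or
with $i\leq j$ and $Q_i=u$, contribute a chip to $E'$ at $u$; let
$n(e,u)$ be their number. The others have $i\leq j$ and $Q_i=v$; let
$\delta(e,u)$ be the sum of their $\|P_i\|$. Then
$$
E'(u)=E(u)+\sum_{e\ni u}n(e,u)\qquad\text{and}\qquad
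\sum_{(e,u)}\delta(e,u)=\sum_{i\leq j}\|P_i\|<1.
$$
Since $\dv f\geq-E$, Formula \eqref{edge}, with $e$ oriented away from
$u$, yields
\begin{equation}\label{drop}
f(v)\geq f(u)+s(e,u)-n(e,u)-\delta(e,u).
\end{equation}

The $\theta\in[0,1)$ for which the fractional part of $f(u)+\theta$ is
less than $\delta(e,u)$ form a set of measure $\delta(e,u)$. So there is
a $\theta$ lying in none of these sets. Put
$F(u):=\lfloor f(u)+\theta\rfloor$ for $u\in V$. Then \eqref{drop} gives
$F(v)-F(u)\geq s(e,u)-n(e,u)$ for each pair $(e,u)$. Summing over the
edges at $u$,
$$
(E'+\dv F)(u)\geq E(u)+\sum_{e\ni u}s(e,u)=(E+\dv f)(u)\geq A(u).
$$
So $E'-A$ is equivalent on $G$ to an effective divisor.
\end{proof}

\section{Rounding: complete linear systems}\label{4}

Recall that $G$ has vertex set $V$ and metric graph $\Gamma$. For a
pencil $D$ on $\Gamma$, let $|D|$ be the set of effective divisors
equivalent to it. For each $v\in V$ we fix $E_v\in|D|$ containing $v$.

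\subsection{Pencils of any degree}

\begin{Thm}\label{bound}
Assume that $\Gamma$ has a pencil $D$ of degree $d$. Then
$\gon(G)\leq d$ if $d\leq 2$, and $\gon(G)\leq 2d-3$ if $d\geq 3$.
\end{Thm}

\begin{proof}
If $d\leq 2$, apply Proposition~\ref{round} to any $E_v$, with $j=d$.

Suppose $d\geq 3$. If some member of $|D|$ has three chips whose
distances to $V$ add up to less than $1$, apply the same proposition
with $j=3$. So assume there is no such member. Then:
\begin{enumerate}
\item Each member of $|D|$ has at most one chip on $V$.
\item The chips of $E_v$ other than $v$ are midpoints of edges.
\end{enumerate}
In particular, the $E_v$ are equivalent divisors on $G_2$. We will show
that $\gon(G)\leq d$, which is enough because $d\leq 2d-3$.

By Robbins' Theorem \cite{R}, applied to the components left after
removing the bridges, $G$ can be oriented so that each edge other than a
bridge lies on a directed cycle. Let $\rho$ be the homomorphism from
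divisors on $G_2$ to divisors on $G$ that fixes $V$ and takes the
midpoint of each edge to its head. Each $\rho(E_v)$ is effective of
degree $d$ and contains $v$. So we need only show that the $\rho(E_v)$
are equivalent. By Lemma~\ref{fire}, it suffices to prove that
$\rho(\dv 1_U)$ is equivalent to $0$ whenever firing a set $U$ of
vertices of $G_2$ takes one member of $|D|$ to another.

Each edge of $G_2$ has exactly one end in $V$. By Property 1 before the
firing, at most one edge of the cut of $U$ has that end in $U$. By
Property 1 after the firing, at most one has that end outside $U$. In
particular, the cut cannot contain both halves of an edge of $G$. So its
edges correspond bijectively to those of the cut of $U_0:=U\cap V$ in
$G$.

Let $e=xy$ be an edge of the latter cut, with $x\in U_0$, and let $m$ be
its midpoint. If $m\notin U$, then $e$ contributes $\rho(m)-x$ to
$\rho(\dv 1_U)$. This is $y-x$ if $e$ is directed out of $U_0$, and $0$
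otherwise. If $m\in U$, then $e$ contributes $y-\rho(m)$. This is $y-x$
if $e$ is directed into $U_0$, and $0$ otherwise.

If $e$ is a bridge, then $y-x$ is equivalent to $0$. So we may assume
that some edge of the cut lies on a directed cycle. Then the cut has
exactly two edges, one directed out of $U_0$ and one directed into it.
Also, exactly one of the two midpoints lies in $U$. Hence either both
edges contribute or neither does, and $\rho(\dv 1_U)$ is $\dv 1_{U_0}$
or $0$.
\end{proof}

\subsection{Pencils of degree four}

The next proof uses the tropical segment joining two members of a linear
system, as in \cite{HMY}.

\begin{Lem}\label{span}
Let $D$ be a pencil of degree $4$ on $\Gamma$ such that
$\dim\Pi(E)\geq 3$ for each $E\in|D|$. Then $\Pi(E_v)$ has dimension $3$
and does not depend on $v$.
\end{Lem}

\begin{proof}
The dimension is $3$ because $E_v$ has at most three interior chips. Let
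$v,w\in V$ and write $E_w=E_v+\dv f$. We may assume that $f$ is not
constant. For $t\in[\min f,\max f]$, set
$$
E^t:=E_v+\dv\max(f,t).
$$
At a point $P$, the coefficient of $E^t$ is $E_w(P)$ if $f(P)>t$, and at
least $E_v(P)$ otherwise. So $E^t\in|D|$. The two extreme values of $t$
give $E_w$ and $E_v$.

First, $\Pi(E^t)\subseteq\Pi(E^{t'})$ for each $t'$ close enough to $t$.
Indeed, let $P$ be an interior chip of $E^t$, and let $I$ be a small
interval around $P$. At each end of $I$, either $f\neq t$ or $f$ is
locally constant. So the slopes of $\max(f,t')$ at the ends of $I$ are
the same for all $t'$ near $t$, and hence so is the degree of $E^{t'}$ on
$I$. Thus $E^{t'}$ has a chip in $I$.

Second, suppose $t$ is not among the finitely many values that $f$ takes
on $V$ and on the support of $\dv f$. Then $f^{-1}(t)$ is a nonempty
finite set of interior points at which $f$ has nonzero slope. Each of
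them is a chip of $E^t$. The coboundary of the indicator function of
$\{u\in V\mid f(u)>t\}$ is
$$
\sum_{P\in f^{-1}(t)}\pm\, e_P^*,
$$
the signs being those of the slopes. So the classes attached to the
interior points of the support of $E^t$, at most four in number, satisfy
a nontrivial relation. Thus $\dim\Pi(E^t)\leq 3$.

The two observations and the hypothesis give $\dim\Pi(E^t)=3$ for every
$t$. By the first observation $\Pi(E^t)$ is then locally constant, and
hence constant.
\end{proof}

\begin{Thm}\label{four}
If $\Gamma$ has a pencil $D$ of degree $4$ such that $2\alpha(D)\neq 0$,
then $\gon(G)\leq 4$.
\end{Thm}

\begin{proof}
Suppose first that $\dim\Pi(E)\leq 2$ for some $E\in|D|$. By
Lemma~\ref{slide} we may assume that $E$ has at most two interior chips.
They are not all midpoints, because $2\alpha(D)\neq 0$. So
Proposition~\ref{round} applies with $j=4$.

We may now assume that Lemma~\ref{span} applies. Let $G'$ be obtained
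from $G$ by contracting each edge that contains no interior chip of any
$E_v$. Here we allow $G'$ to have loops. The fibers of the contraction
are connected, so $H_1(G,\Z)\to H_1(G',\Z)$ is surjective. Thus
$H^1(G',\R)$ injects into $H^1(G,\R)$, and its image is the common space
$\Pi(E_v)$. In particular, $G'$ has genus $3$.

Since $K_{3,3}$ and $K_5$ have genera $4$ and $6$, we may embed $G'$ in
the sphere. There are four faces. Their oriented boundaries
$\gamma_1,\dots,\gamma_4$ generate $H_1(G',\Z)$, with the single relation
$\sum\gamma_j=0$. Up to sign, each simple cycle of $G'$ is the sum of
some of the $\gamma_j$.

View $\xi_{E_v}$ as a cochain on $G'$, and let $\lambda_j\in[0,1)$ be the
fractional part of $\xi_{E_v}(\gamma_j)$. It does not depend on $v$,
being the value of $\alpha(D)$ on a lift of $\gamma_j$. Number the faces
so that $\lambda_1\geq\cdots\geq\lambda_4$. The sum $m:=\sum\lambda_j$ is
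an integer between $0$ and $3$. Set
$$
\varepsilon_j:=\begin{cases}1-\lambda_j&\text{if }j\leq m,\\
-\lambda_j&\text{if }j>m.\end{cases}
$$
Then $\sum\varepsilon_j=0$, and the sum of any of the $\varepsilon_j$ has
absolute value at most
$$
\sum_{j>m}\lambda_j\leq\frac{(4-m)m}{4}\leq 1.
$$
Equality throughout would force $\lambda_j=1/2$ for each $j$, whence
$2\alpha(D)=0$. So the class $\varepsilon\in H^1(G',\R)$ with
$\varepsilon(\gamma_j)=\varepsilon_j$ satisfies
\begin{equation}\label{eps}
|\varepsilon(\gamma)|<1\quad\text{and}\quad
\xi_{E_v}(\gamma)+\varepsilon(\gamma)\in\Z
\end{equation}
for each simple cycle $\gamma$ of $G'$ and each $v\in V$.

Fix $v$ and write $E_v=v+P_1+P_2+P_3$. The classes $[e_{P_i}]$ form a
basis of $H^1(G',\R)$, so the remaining edges of $G'$ form a spanning
tree. Write $\varepsilon=\sum\delta_i[e_{P_i}]$. Applying \eqref{eps} to
the fundamental cycle of $e_{P_i}$, we get $|\delta_i|<1$ and
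$t_{P_i}+\delta_i\in\Z$. Hence $t_{P_i}+\delta_i$ is $0$ or $1$.
Displacing each $P_i$ by $\delta_i$ thus gives an effective divisor $E'_v$
of degree $4$ on $G$ containing $v$.

The displacements have the same class $\varepsilon$ for every $v$. So
$E'_v-E_v$ and $E'_w-E_w$ are equivalent for all $v,w\in V$, by Statement
1 of Lemma~\ref{slide}. Therefore the $E'_v$ are all equivalent, and each
is a pencil on $G$.
\end{proof}

\section{A tetragonal metric graph}\label{5}

\subsection{The construction}

\begin{Def}\label{graph}
Let $Z$ be a cycle with consecutive vertices $z_j$, for $j\in\Z/9$. For
$i\in\Z/3$, set $a_i:=z_{3i}$, and call the path
$z_{3i},z_{3i+1},z_{3i+2},z_{3i+3}$ the \emph{$i$-th arc}. Let $S$ be the
tree formed by three paths $w,m_i,b_i$ of length $2$ with common end $w$,
called its \emph{legs}. Let $H$ be obtained from the disjoint union of
$Z$ and $S$ by joining $a_i$ to $b_i$ by a double edge for each $i$.
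Finally, let $T$ be obtained from $H$ by joining each $a_i$ to a new
vertex $c_i$ by a double edge.
\end{Def}

The graph $T$ is planar. It has $19$ vertices and $27$ edges, and so has
genus $9$.

\begin{Prop}\label{upper}
The metric graph of $T$ has a pencil of degree $4$.
\end{Prop}

\begin{proof}
Let $p_i$ be the midpoint of the $i$-th arc, and let $q_i$ be the
midpoint of the edge $m_ib_i$. Set $D:=w+p_0+p_1+p_2$.

The segments from $a_i$ to $p_{i-1}$, from $a_i$ to $p_i$ and from $q_i$
to $w$ all have length $3/2$. Removing their interiors leaves two
components. Let $f_i$ be $0$ on the component containing $a_i$, be $3/2$
on the other, and have slope $1$ on the three segments. Then
$$
D+\dv f_i=2a_i+q_i+p_{i+1}.
$$
Now, $2a_i$ is equivalent to $2c_i$. Also, we may move the two chips at
$a_i$, one along each edge $a_ib_i$, and the chip at $q_i$, all by a
distance $1/2$ towards $b_i$. This gives an equivalent effective divisor
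containing $b_i$. Since $w$ and the $a_i,b_i,c_i$ are the vertices of a
loopless model, $D$ is a pencil by (R2).
\end{proof}

\subsection{The obstruction}

We will use two elementary invariants. The parity of the degree on $S$ of
a divisor on $H$ depends only on its class, because $S$ meets $Z$ through
double edges. And if $\sum n_jz_j$ is the divisor of a function on the
cycle $Z$, then $\sum jn_j\equiv 0\pmod 9$.

\begin{Lem}\label{stuck}
Let $i\neq j$, and let $E$ be an effective divisor of degree $4$ on $H$
supported on $Z$. Suppose $E'$ is obtained from $E$ by $n\geq 1$ valid
firings, each of a set containing $a_i$ but not $a_j$. Then
$E'(a_j)\leq 1$.
\end{Lem}

\begin{proof}
Let $l$ be the third index and $U$ the first set fired. Since $S$ has no
chips, no vertex of $S\cap U$ is adjacent to a vertex outside $U$. As $S$
is connected and $b_j$ is adjacent to $a_j$, it follows that
$S\cap U=\emptyset$. So the cut of $U$ contains the double edge $a_ib_i$.
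It also contains at least two edges of $Z$, and it has at most four
edges. Hence $a_l\notin U$, and the firing moves all four chips: one
along the arc from $a_i$ to $a_j$, one along the arc from $a_i$ to $a_l$,
and two to $b_i$.

No further chip can enter the arc from $a_i$ to $a_j$ except at $a_j$,
where it stays, since $a_i$ never receives a chip and $a_j$ never sends
one. Each firing moves a chip along this arc towards $a_j$, so it is
always the same chip. Thus $n\leq 3$. After the first firing, the other
three chips are at distance at least $3$ from $a_j$ in $H-a_i$. None of
them can reach $a_j$ in two more firings.
\end{proof}

\begin{Prop}\label{core}
There is no divisor $D$ of degree $4$ on $H$ such that $D-2a_i$ is
equivalent to an effective divisor for each $i\in\Z/3$.
\end{Prop}

\begin{proof}
Suppose there is, and let $D_i$ be the effective $a_i$-reduced divisor
equivalent to $D$. By Lemma~\ref{fire}, we have $D_i(a_i)\geq 2$, and for
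$i\neq j$ we can pass from $D_i$ to $D_j$ by valid firings of sets
containing $a_i$ but not $a_j$. The cut of each such set contains at
least two edges of $Z$.

{\it Case 1: The degree of $D$ on $S$ is even.} For each $i$ there is $j$
with $D_j\neq D_i$, since otherwise $D_i\geq 2a_0+2a_1+2a_2$. So, by
Lemma~\ref{stuck}, no $D_i$ is supported on $Z$. Thus $D_i$ consists of
$2a_i$ and two chips on $S$.

Consider the firings from $D_0$ to $D_1$. By the same lemma, no divisor
along the way is supported on $Z$. Each has at least two chips on $Z$,
and hence has exactly two on $Z$ and two on $S$. The two chips on $Z$ are
needed for the edges of $Z$ in the next cut, so no firing moves chips
from $Z$ to $S$. The degree on $S$ being constant, none moves chips from
$S$ to $Z$ either. So $2a_1-2a_0$ is the divisor of a function on $Z$.
This is impossible, as $6\not\equiv 0\pmod 9$.

{\it Case 2: The degree of $D$ on $S$ is odd.} Then $D_i=2a_i+x_i+y_i$,
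with $x_i\in Z$ and $y_i\in S$. Consider again the firings from $D_0$ to
$D_1$. A cut containing a double edge would require two chips on $S$ or
four on $Z$. By induction no such cut occurs, and each divisor along the
way has three chips on $Z$ and one on $S$. Therefore $D_1-D_0=\dv F$,
where $F(a_l)=F(b_l)$ for each $l$. We may assume $F(w)=0$.

For a vertex $y$ of $S$, let $h_l(y)\in\{0,1,2\}$ be the distance from
$y$ to $w$ if $y$ lies on the $l$-th leg, and $0$ otherwise. The
restriction of $F$ to the tree $S$ has divisor $y_1-y_0$. Hence
\begin{equation}\label{tree}
F(a_l)=F(b_l)=h_l(y_0)-h_l(y_1).
\end{equation}

The restriction of $F$ to $Z$ has divisor $2a_1+x_1-2a_0-x_0$. So, if
$x_0=z_j$, then $x_1=z_{j+3}$. Let $J$ be the path
$z_j,z_{j+1},z_{j+2},z_{j+3}$, and let $o_l$ be the number of edges it
shares with the $l$-th arc. The slope of $F$ in the direction of
increasing indices is a constant $c$, decreased by $2$ on the $0$-th arc
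and by $1$ on $J$. The slopes add up to $0$ around $Z$, so $9c=6+3$ and
$c=1$. Thus
\begin{equation}\label{cycle}
\begin{aligned}
F(a_0)-F(a_1)&=3+o_0,\\
F(a_2)-F(a_1)&=3-o_1,\\
F(a_0)-F(a_2)&=3-o_2.
\end{aligned}
\end{equation}

Set $\tau_i:=h_i(y_i)$ for each $i$. By \eqref{tree} and the first
equation in \eqref{cycle}, we have $\tau_0+\tau_1\geq 3$. So $\tau_0$ and
$\tau_1$ are both positive. Then $y_0$ lies only on the leg of index $0$
and $y_1$ only on that of index $1$, and \eqref{tree} reads
$$
F(a_0)=\tau_0,\qquad F(a_1)=-\tau_1,\qquad F(a_2)=0.
$$
The last two equations in \eqref{cycle} give $o_1=3-\tau_1\geq 1$ and
$o_2=3-\tau_0\geq 1$. A path with three edges cannot share edges with all
three arcs, so $o_0=0$. Hence $\tau_0+\tau_1=3$.

By the rotational symmetry of $H$, the same argument gives
$\tau_1+\tau_2=3$ and $\tau_2+\tau_0=3$. Then $2(\tau_0+\tau_1+\tau_2)=9$,
a contradiction.
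\end{proof}

\begin{Prop}\label{lower}
The graph $T$ has no pencil of degree at most $4$.
\end{Prop}

\begin{proof}
Suppose it has one. Adding chips, we get a pencil $D$ of degree $4$. Let
$\pi$ be the homomorphism from divisors on $T$ to divisors on $H$ that
takes $c_i$ to $a_i$ and fixes the other vertices. It preserves degree
and effectiveness, and $\pi(\dv F)=\dv(F|_H)$.

The parity of the coefficient of $c_i$ is constant on the class of $D$.
If it is even, an effective member containing $c_i$ contains $2c_i$. If
it is odd, an effective member containing $a_i$ contains $a_i+c_i$. In
both cases $\pi(D)-2a_i$ is equivalent to an effective divisor on $H$.
This holds for each $i$, contradicting Proposition~\ref{core}.
\end{proof}

\section{The subdivision conjecture for pencils}\label{6}

\begin{Thm}\label{main}
The following statements hold:
\begin{enumerate}
\item Let $d$ be a positive integer. If $d\leq 3$, each graph whose
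metric graph has a pencil of degree $d$ has one itself. If $d\geq 4$,
there is a planar graph for which this fails.
\item If $\gon(\Gamma)\leq 3$, then $\gon(G_k)=\gon(\Gamma)$ for each
$k\geq 1$.
\item If $\gon(\Gamma)=4$, then $\gon(G_k)=4$ for each even $k$, and
$\gon(G_k)=\gon(G)$ for each odd $k$. Furthermore, $\gon(G)$ is $4$ or
$5$, and both values occur.
\item If $\gon(\Gamma)=d\geq 3$, then $\gon(G)\leq 2d-3$.
\end{enumerate}
\end{Thm}

\begin{proof}
Statements 2 and 4, and the first half of Statement 1, follow from
Theorem~\ref{bound} and the inequalities
$\gon(\Gamma)\leq\gon(G_k)\leq\gon(G)$.

Let $d\geq 4$. Add $d-4$ vertices to $T$, joining each to $w$ by $d+1$
parallel edges, and call the resulting planar graph $T_d$. Take the
pencil in the proof of Proposition~\ref{upper} and add one chip at each
new vertex. By (R2), this is a pencil of degree $d$ on the metric graph
of $T_d$. Suppose $T_d$ itself has an effective pencil $D$ of degree $d$.
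No valid firing separates a new vertex from $w$, as that would move more
than $d$ chips. By Lemma~\ref{fire}, the coefficient of a new vertex is
then the same in all effective divisors equivalent to $D$, and so it is
positive. Also, the restrictions of these divisors to $T$ are equivalent
on $T$. So $D$ restricts to a pencil of degree at most $4$ on $T$,
contradicting Proposition~\ref{lower}. Statement 1 is proved.

Assume now that $\gon(\Gamma)=4$. Then $4\leq\gon(G_k)\leq\gon(G)\leq 5$
for each $k$. If $\gon(G)=4$ there is nothing more to show, so suppose
$\gon(G)=5$. Let $D$ be any effective pencil of degree $4$ on $\Gamma$.
Then $2\alpha(D)=0$ by Theorem~\ref{four}, whereas $\alpha(D)\neq 0$ by
Lemma~\ref{slide} and (R1). So $\alpha(D)$ has order $2$. By
Lemma~\ref{slide} again, $D$ is equivalent to a divisor on $G_k$ if and
only if $k$ is even. Using (R1), we get $\gon(G_k)=4$ if and only if $k$
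is even.

Finally, the metric graph of $T$ has gonality at most $4$ by
Proposition~\ref{upper}, and $\gon(T)\geq 5$ by Proposition~\ref{lower}.
By Statements 2 and 4, these gonalities are exactly $4$ and $5$. The
value $4$ is attained by the subdivision of order $2$ of $T$.
\end{proof}

\section{Examples}\label{7}

\begin{Exa}
Let $X$ be a smooth, projective, geometrically connected curve over
$\mathbb C((t))$. Assume it has a regular model whose special fiber is a
reduced nodal curve with smooth components and dual graph $G$. By Baker's
Specialization Lemma (\cite{B}, Section~2), the gonality of $\Gamma$ is
at most that of $X$ over the algebraic closure.

So, if $X$ is geometrically trigonal, then $\gon(G)\leq 3$, whatever the
field of definition of the trigonal series. If $X$ is geometrically
tetragonal, then $\gon(G_2)\leq 4$ and $\gon(G)\leq 5$. If in addition
$\gon(G)=5$, then each finite extension of $\mathbb C((t))$ over which
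$X$ has a map of degree $4$ to $\mathbb P^1$ has even degree. Indeed,
such a map over the extension of degree $k$ gives $\gon(G_k)\leq 4$.
\end{Exa}

\begin{Exa}
Let $g\geq 9$. Add $g-9$ vertices to $T$, joining each to $a_0$ by a
double edge. The result $G$ has genus $g$, and the proofs of
Propositions~\ref{upper} and \ref{lower} apply to it, with the new
vertices treated like $c_0$. The Riemann--Roch Theorem holds on $G$ by
\cite{BN} and on $\Gamma$ by \cite{MiZ}. It says that a divisor $D$ of
degree $4$ is a pencil if and only if $K-D$ has rank at least $r:=g-4$,
where $K$ is the canonical divisor. So $\Gamma$ has a divisor of degree
$2r+2$ and rank at least $r$, while $G$ has none. Thus the subdivision
conjecture fails already in Clifford index $2$, in each rank $r\geq 5$.
\end{Exa}

\end{document}
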